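\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Cubic lower bounds for rectangular diagrams]{Cubic lower bounds for moves on rectangular diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rectangular (grid) diagram of a split link can be disconnected by Cromwell's moves, and Lackenby proved that polynomially many moves are enough. We show that quadratically many are not. For every $n$ we give a diagram of size $10n+1$ which needs at least $n^3$ exchange moves, even if cyclic permutations, stabilizations and destabilizations are free. When only size-preserving moves are allowed, we also obtain cubic lower bounds for the unknot and for the trivial two-component link.
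\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textit{rectangular diagram}, or \textit{grid diagram}, is a finite set of points of $\R^2$, called \textit{vertices}, such that every vertical or horizontal line contains either two of them or none. Two vertices on such a line are joined by an \textit{edge}, and vertical edges pass over horizontal ones. The \textit{size} of the diagram is the number of vertical edges. Diagrams which differ by order-preserving changes of the two coordinates are identified. We use the following moves.
\begin{itemize}
\item
A \textit{cyclic permutation} takes an outermost vertical or horizontal edge to the opposite side of the diagram.
\item
An \textit{exchange} swaps the $x$-coordinates of two vertical edges. These coordinates must be consecutive, and the $y$-coordinates of the two pairs of endpoints must not interleave. Exchanges of horizontal edges are defined in the same way.
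\item
A \textit{stabilization} replaces a vertex $(x,y)$ by three vertices $(x',y)$, $(x',y')$ and $(x,y')$, where $x'$ and $y'$ are new coordinates next to $x$ and $y$. Its inverse is a \textit{destabilization}.
\end{itemize}
By the work of P.~Cromwell \cite{Cr} and I.~Dynnikov \cite{Dy}, any two rectangular diagrams of a link are related by these moves. See \cite[Chapter 3]{OSS} for an introduction. The generalized exchanges and generalized destabilizations of \cite{Dy,La} are composites of the moves above, and we do not treat them as single moves.

We call a diagram \textit{disconnected} if some vertical or horizontal line avoids it and has edges on both sides. Up to cyclic permutations, this covers the split arc presentations of \cite{Dy} and the disconnected ones of \cite{La}. This paper is about the number of exchanges needed to simplify a diagram.

\subsection{Problem}
Much is known about the existence of simplifying sequences and about upper bounds for their length.
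\begin{itemize}
\item
A diagram of a split link can be disconnected by exchanges and cyclic permutations alone \cite{Dy}.
\item
The same two moves turn any diagram of the unknot into one without crossings \cite{HY}; see also \cite{CRS}.
\item
For a diagram of size $N$ of a split link, $O(N^{10})$ exchanges and cyclic permutations suffice \cite[Theorem 1.4 and Lemma 2.4]{La}.
\end{itemize}
Estimates of the last kind are the source of M.~Lackenby's polynomial bounds on Reidemeister moves \cite{La,La2}. In the other direction, we know of no superquadratic lower bound in the literature. The quadratic order is a natural threshold, since any reordering of $N$ rows and $N$ columns is a product of fewer than $N^2$ adjacent transpositions. To go beyond it, one has to show that some pairs of edges must pass each other again and again.

\begin{problem}\label{prob:main}\mbox{}
\begin{enumerate}
\item
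Can every diagram of size $N$ of a split link be disconnected by $O(N^2)$ moves, if stabilizations are allowed?
\item
For the unknot and the trivial two-component link, can the size-preserving simplifications listed above be carried out with $O(N^2)$ exchanges?
\end{enumerate}
\end{problem}

\subsection{Results}
The closest earlier lower bounds concern Reidemeister moves. J.~Hass and T.~Nowik \cite{HN2} found unknot diagrams for which the number of moves needed is quadratic in the number of crossings. C.~Hayashi, M.~Hayashi and T.~Nowik \cite{HHN} did the same for the trivial two-component link. It is hard to transfer such bounds to our setting, because after enough stabilizations one exchange can perform arbitrarily many Reidemeister moves. In Section~\ref{sec:split} we use quantities which change by at most one under an exchange, however large the diagram is. They give a negative answer to Problem~\ref{prob:main}(1).

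\begin{theorem}\label{thm:split}
For every $n\ge1$ there is a rectangular diagram of size $10n+1$ of a split link such that every sequence of moves from it to a disconnected diagram contains at least $n^3$ exchanges.
\end{theorem}

The link in Theorem~\ref{thm:split} has $3n+1$ components. For the size-preserving sequences of Dynnikov \cite{Dy} and of C.~Hayashi and S.~Yamada \cite{HY}, the link type can be fixed. In Section~\ref{sec:trivial} we answer Problem~\ref{prob:main}(2) in the negative.

\begin{theorem}\label{thm:trivial}
Let $n\ge1$, and allow only exchanges and cyclic permutations.
\begin{enumerate}
\item
Some diagram of size $8n+1$ of the trivial two-component link needs at least $n^3$ exchanges to become disconnected.
\item
Some diagram of size $8n+3$ of the unknot needs at least $\frac12n^3-16n^2-6n$ exchanges to become free of crossings.
\end{enumerate}
\end{theorem}

Our diagrams have on the order of $n^2$ crossings, so these theorems do not improve the bound of \cite{HN2} for Reidemeister moves. We also leave the following questions open.

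\begin{problem}\label{prob:unknot}
Can a diagram of size $N$ of the unknot need superquadratically many moves to reach size two, when all moves are allowed? (See Remark~\ref{rem:unknot}.)
\end{problem}

\begin{problem}
Does a cubic bound as in Theorem~\ref{thm:split} hold for links with a bounded number of components?
\end{problem}

\section{Split links under arbitrary moves}\label{sec:split}

In this section we attach an auxiliary path to a link, count how often one component must cross it, and prove Theorem~\ref{thm:split}. Crossings with an auxiliary arc were used in a related way for the Chinese rings puzzle \cite{PS}. Linking numbers in an infinite cyclic cover are a classical tool; see \cite{KY}.

\subsection{The shift of a path}
Let $U$ be an oriented unknot in $S^3=\R^3\cup\{\infty\}$. The universal cover of $S^3\setminus U$ is homeomorphic to $\R^3$, so linking numbers make sense in it. Its deck group is generated by the element $t$ given by a positive meridian.

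A \textit{chain} is a link $C=C_a\cup C_{a+1}\cup\dots\cup C_b$ in $S^3\setminus U$ such that $\lk(C_j,U)=0$ for all $j$ and $\lk(C_j,C_{j+1})=\pm1$ for $a\le j<b$. Each $C_j$ then lifts to closed curves, on which the deck group acts simply transitively. We say that $C_j$ and $C_{j+1}$ are \textit{tied} if each lift of one has non-zero linking number with exactly one lift of the other. Since $t$ preserves linking numbers, it is enough to check this for one lift of either component.

\begin{lemma}\label{lem:ball}
Let $B\subset S^3\setminus U$ be an open ball which contains one of $C_j$, $C_{j+1}$ and meets the other in a connected set. Then $C_j$ and $C_{j+1}$ are tied. Moreover, the two lifts which meet a given lift $\widetilde B$ of $B$ are linked.
\end{lemma}

\begin{proof}
Suppose, say, that $C_j\subset B$. Take a Seifert surface for $C_j$ in $B$ and lift it to $\widetilde B$. As $C_{j+1}\cap B$ is connected, only one lift of $C_{j+1}$ meets $\widetilde B$. Its intersection number with the lifted surface is $\pm1$, and all other lifts miss the surface.
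\end{proof}

From now on, assume that all consecutive components of $C$ are tied. We can then choose one lift of each component so that consecutive lifts are linked. The union $\widetilde C$ of these lifts is unique up to a power of $t$.

\begin{defi}
Let $\eta$ be a path in $S^3\setminus U$ with both ends on $C$. It may meet $C$ elsewhere too. The lift of $\eta$ which starts on $\widetilde C$ ends on $t^m\widetilde C$ for a unique integer $m$. We call $m$ the \textit{shift} of $\eta$ and denote it by $s(\eta)$.
\end{defi}

The shift has the following properties.
\begin{enumerate}
\item[(S1)]
It is additive under concatenation, it is zero for paths in $C$, and it equals $\lk(\eta,U)$ for a loop $\eta$.
\item[(S2)]
Suppose that a ball $B$ satisfies the hypothesis of Lemma~\ref{lem:ball} for every consecutive pair among $C_i,\dots,C_j$, where $i<j$. Then $s(\eta)=0$ for every path $\eta$ in $B$ with ends on these components. The same holds for any ball in $S^3\setminus U$ which contains $C$.
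\item[(S3)]
Let $C\cup U$ move by an isotopy and $\eta$ by a homotopy, with the ends of $\eta$ staying on $C$. If $\eta$ never meets $U$, then $s(\eta)$ is constant. If it passes once through $U$ transversely, then $s(\eta)$ changes by $\pm1$.
\end{enumerate}
Property (S1) is immediate. For (S2), Lemma~\ref{lem:ball} shows that the lifts of $C_i,\dots,C_j$ which meet $\widetilde B$ belong to a single translate of $\widetilde C$. For (S3), extend the isotopy to an ambient one. It lifts to homeomorphisms of the covers which commute with $t$ and preserve linking numbers. We may therefore keep $C\cup U$ fixed, and the first assertion follows from homotopy lifting. A passage through $U$ changes $\eta$ by a meridian, which gives the second.

\subsection{Hooks and exchanges}
We realize a rectangular diagram $R$ in $\R^3$ as follows. Put the horizontal edges at height $z=0$ and the vertical edges at height $z=1$. Join them by a \textit{post} $\{v\}\times[0,1]$ at each vertex $v$. A vertical edge together with its two posts is an \textit{arch}. We name a vertical edge by its $x$-coordinate and a horizontal edge by its $y$-coordinate.

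Suppose that the link of $R$ contains $U$ and $C$ as above, possibly along with other components. Mark a vertical edge $c$ and a horizontal edge $r$ of $C$. Their \textit{hook} is the following path. It starts on $c$ and runs along the line $\{x=c,\ z=1\}$ to $(c,r,1)$. It then descends to $(c,r,0)$, and runs along the line $\ell=\{y=r,\ z=0\}$ to a point of $r$. The hook misses $U$. Let
\[
\delta_U(R;c,r)\in\mathbb Z
\]
be its shift. By (S1), this does not depend on where the hook starts on $c$ or ends on $r$.

The marked edges are carried through the moves in the obvious way. If a destabilization deletes a marked edge $x'$ or $y'$, the mark passes to the neighboring edge $x$ or $y$ respectively. In particular, each mark stays on its component.

\begin{lemma}\label{lem:hook}
An exchange of $c$ or $r$ with an edge of $U$ changes $\delta_U(R;c,r)$ by at most one. Every other move preserves it.
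\end{lemma}

\begin{proof}
The rotation $(x,y,z)\mapsto(y,x,1-z)$ interchanges the two kinds of edges and takes hooks to reversed hooks. So for cyclic permutations and exchanges we need only treat vertical edges.

We realize each move by an isotopy. When $U$ stays fixed, the old hook, the new hook and the tracks of their ends form a loop, which we call the \textit{difference loop}. By (S1) and (S3), the change of $\delta_U$ is, up to sign, the linking number of this loop with $U$.

\smallskip
\textit{Cyclic permutations.}
Let the leftmost edge $e$ move to the far right. Flatten its arch to height $0$. Push $e$ and its two adjacent horizontal edges into $\{z<0\}$, where there is nothing else. Move this arc to its new position, bring it back to height $0$, and raise the arch again.

Suppose that $e$ belongs to $U$. The hook lies in $\{z\ge0\}$, strictly between the old and new $x$-coordinates of $e$, and it meets $\{z=0\}$ only in $\ell$. Hence $U$ never meets the hook, and (S3) applies.

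Suppose that $e$ does not belong to $U$. If $e\ne c$, the parts of the two hooks at positive height coincide and cancel in the difference loop. If $e=c$, the parts of the loop at positive height lie in two planes $\{x=\mathrm{const}\}$ which miss $U$. In both cases the loop can be pushed into $\{z<0\}$ without meeting $U$, so its linking number with $U$ is zero.

\smallskip
\textit{Exchanges.}
Let $I$ be an open interval which contains the $x$-coordinates of the two exchanged edges and of no other vertical edge. Put $W=I\times\R\times(0,\infty)$. If the $y$-intervals of the two edges are nested, raise the longer edge to height $2$. If they are disjoint, raise either one, choosing $c$ if it is involved. Then slide the two arches past each other, stretching the adjacent horizontal edges along their lines, and lower the raised edge. In the special case where a horizontal edge joins the two edges, we instead lift the joining edge or edges into $W$. The arches then form a single unknotted arc or circle in $W$, both before and after the move, and we use an isotopy in $W$. There are three cases.

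(a) Neither edge belongs to $U$. Then $U$ is fixed and misses the simply connected set $W\cup\ell$. After common parts of the hooks are cancelled, the difference loop lies in this set. So $\delta_U$ is unchanged.

(b) At least one of the edges belongs to $U$, and neither is $c$. Then the hook misses $W$, and its end only slides along $\ell$. So $U$ never meets it, and $\delta_U$ is unchanged.

(c) One edge is $c$ and the other belongs to $U$. Carry the hook along with $c$, keeping its first segment at the height of $c$. It can meet $U$ only at the moment when the two arches lie in the same plane. If $c$ is the raised edge, only the descending segment can meet the arch of $U$, and it does so at most once. Otherwise $c$ lies under the arch of $U$. Then only the first segment can meet that arch, by leaving it through one of its posts. By (S3), $\delta_U$ changes by at most one.

\smallskip
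\textit{Stabilizations and destabilizations.}
Let $Q$ be a small open rectangle containing the four points $(x,y)$, $(x',y)$, $(x',y')$ and $(x,y')$. Before and after the move, the link meets the ball $Q\times\R$ in one unknotted arc, and the isotopy is supported in this ball. If the arc belongs to $U$, the hook misses the ball. Otherwise $U$ misses the ball. If a mark then has to be transferred, we slide the hook sideways from $x'$ to $x$, or from $y'$ to $y$, keeping the relevant end in the ball. No edge of $U$ has its coordinate in between, so the hook does not meet $U$. Inside the ball, the track of the end is homotopic into the arc. Thus $\delta_U$ is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}\label{subsec:proof}
The diagram consists of two clusters of $n$ small rings, joined by a long band which winds $n$ times around $n$ large rings.

For $l=1,\dots,n$, let $U_l$ be the boundary of the square $[l,l+3n]^2$. Any two of these form a Hopf link.

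Put $a_j=n+j$. Let $\gamma$ be the embedded spiral obtained by concatenating, for $j=1,\dots,n$, the polygonal paths
\[
(-a_j,-a_j)\to(a_j,-a_j)\to(a_j,a_j)\to(-a_{j+1},a_j)\to(-a_{j+1},-a_{j+1}).
\]
In each turn, $\gamma$ crosses the bottom edge of $U_l$ once, crosses the left edge of $U_l$ once, and has no other crossing with $U_l$. All crossings with the left edge have the same direction. Let $C_0$ be the boundary of the band $\gamma+[-\frac14,\frac14]^2$. It has $4n+1$ vertical edges. The lower left corners of the two ends of the band are
\[
p_+=(-a_1-\tfrac14,\,-a_1-\tfrac14),\qquad
p_-=(-a_{n+1}-\tfrac14,\,-a_{n+1}-\tfrac14).
\]
Each of the two arcs of $C_0$ from $p_+$ to $p_-$ passes under $U_l$ exactly $n$ times, always with the same sign. In particular, $\lk(C_0,U_l)=0$.

Let $\rho=1/(20n)$. For $i=1,\dots,n$, let $C_{\pm i}$ be the boundary of the square with side $2\rho$ and center $p_\pm-\frac32(i-1)(\rho,\rho)$. Consecutive members of
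\[
C=C_{-n}\cup\dots\cup C_0\cup\dots\cup C_n
\]
cross twice, each passing over the other once. Hence they have linking number $\pm1$. Let $R$ be the union of $C$ and all the $U_l$. No two of its edges are collinear, and its size is $2n+(4n+1)+4n=10n+1$.

The link is split. Indeed, wherever the band crosses some $U_l$, its two sides both pass over or both pass under. So we can retract the band along $\gamma$, carrying the small cluster $C_1\cup\dots\cup C_n$ with its end, until all of $C$ lies near $p_-$.

Let $B_\pm$ be the product with $\R$ of the open square with side $2/5$ and center $p_\pm$. This ball misses every $U_l$, contains $C_{\pm1},\dots,C_{\pm n}$, and meets $C_0$ in one arc. By Lemma~\ref{lem:ball}, all consecutive components of $C$ are tied with respect to each $U_l$.

For $i=1,\dots,n$, mark a vertical edge $c_i$ of $C_i$ and a horizontal edge $r_i$ of $C_{-i}$. We follow the $n^2$ integers
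\[
\delta_{i,l}=\delta_{U_l}(\,\cdot\,;c_i,r_i)\qquad(1\le i,l\le n)
\]
along a sequence of moves from $R$ to a disconnected diagram $R'$.

First we compute them for $R$. Close up the hook of $c_i$ and $r_i$ by a path which runs in $B_-$ to $C_0$, then along one side of the band, and then in $B_+$ to $c_i$. This path has shift zero by (S1) and (S2). So $\delta_{i,l}$ is the linking number of the resulting loop with $U_l$. The hook and the balls $B_\pm$ lie over the quadrant $\{x<0,\ y<0\}$, which $U_l$ avoids. The loop therefore passes under $U_l$ exactly $n$ times, with one sign, and $|\delta_{i,l}|=n$.

Next consider $R'$ and a line which separates it. Components with non-zero linking number lie on the same side of the line. Hence $C$ lies on one side and all the $U_l$ lie on the other. The open half-space over the side of $C$ is a ball which contains $C$ and all the hooks. By (S2), $\delta_{i,l}=0$ for $R'$.

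By Lemma~\ref{lem:hook}, for every pair $(i,l)$ the sequence contains at least $n$ exchanges between an edge of $U_l$ and an edge of $C_i\cup C_{-i}$. Different pairs give different exchanges, so there are at least $n^3$ in all. \qed

\medskip
By \cite{Dy}, the link above has a disconnected diagram of the same size as $R$. This gives the following.

\begin{corollary}
For every $n\ge1$, some link has two rectangular diagrams of size $10n+1$ which cannot be related by fewer than $n^3$ moves.
\end{corollary}

\section{Trivial links under size-preserving moves}\label{sec:trivial}

Part (1) of Theorem~\ref{thm:trivial} will follow from Lemma~\ref{lem:hook}. A knot has no second component to play the role of $U$, so part (2) needs another quantity. Hass and Nowik \cite{HN1,HN2} used the linking number of the link obtained by smoothing a crossing. We adapt their idea and reconnect the knot at two distant vertices.

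\subsection{Linking number of a pair of vertices}
Let $R$ be an oriented rectangular diagram of a knot. Call a vertex \textit{initial} if a vertical edge starts there. Every edge has exactly one initial endpoint.

Let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ be initial vertices which cut the knot into two arcs with more than two edges each. Replace $u$ and $v$ by $(u_1,v_2)$ and $(v_1,u_2)$. This alters four edges and closes up each of the two arcs, so we get an oriented rectangular diagram $R(u,v)$ with two components. Each component contains one altered vertical edge and one altered horizontal edge. Let $\lambda(R;u,v)$ be the linking number of the two components.

\begin{lemma}\label{lem:lambda}
Cyclic permutations preserve $\lambda(R;u,v)$. An exchange changes it by at most one, and preserves it unless one of the exchanged edges ends at $u$ or $v$.
\end{lemma}

\begin{proof}
The move permutes coordinates, and $R(u,v)$ changes by the same permutation. A cyclic permutation of $R$ is a cyclic permutation of $R(u,v)$. An exchange of two unaltered edges of $R$ is an exchange of $R(u,v)$. Both preserve the linking number.

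In the remaining case, two consecutive parallel edges of $R(u,v)$ are swapped, and we may assume that they are vertical. If their endpoints do not interleave, this is again an exchange. Otherwise, raise one arch to height $2$ and slide it past the other. The arches pass through each other at exactly one point, so the linking number changes by at most one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trivial}}
We keep $\gamma$, $C_0$ and $p_\pm$ from Section~\ref{subsec:proof}, and replace the large rings by a single coil. Let $U$ be the closed curve obtained by concatenating, for $l=1,\dots,n$, the paths
\[
(l,l)\to(5n-l,\,l)\to(5n-l,\,5n-l)\to(l',\,5n-l)\to(l',l'),
\]
where $l'=l+1$ for $l<n$ and $n'=1$. It has size $2n$. All its self-crossings lie on the horizontal edge $y=4n$, so it is an unknot. Its $n$ left edges all point downwards. Each side of the band therefore passes under $U$ exactly $n^2$ times, always with the same sign.

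\smallskip
(1) Stabilize $C_0$ $n$ times at each of $p_+$ and $p_-$, turning these corners into small staircases without crossings. Together with $U$, this gives a diagram of size $8n+1$. Retracting the band shows that it represents the trivial link.

Regard $C_0$ as a chain with one component. Mark distinct vertical edges $c_1,\dots,c_n$ in the staircase at $p_+$, and distinct horizontal edges $r_1,\dots,r_n$ in the staircase at $p_-$. Closing up the hooks along one side of the band, as before, gives $|\delta_U(\,\cdot\,;c_i,r_i)|=n^2$. In a disconnected diagram all these integers are zero, by (S2).

Since no destabilization occurs, the marked edges remain distinct. By Lemma~\ref{lem:hook}, each exchange changes at most one of the $n$ integers, and by at most one. Hence at least $n^3$ exchanges are needed.

\smallskip
(2) Extend $\gamma$ from its outer end by the path
\[
(-a_{n+1},-a_{n+1})\to(a_{n+1},-a_{n+1})\to(a_{n+1},1),
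\]
which ends on the lowest edge of $U$. Push a finger of $U$ from that edge along the extended spiral, following the boundary of the band of half-width $1/4$. The lowest edge is cut into two collinear pieces, and we lower the right-hand piece to $y=1/2$. The result is a rectangular diagram of size $6n+3$. It represents the unknot, since the finger can be retracted. It has corners at $p_+$ and $p_-$, and the edges at these corners have no crossings. Stabilize $n$ times at each of them as in (1). We obtain a diagram $R$ of size $N=8n+3$, which we orient arbitrarily.

Each staircase has $2n+1$ vertices, at least $n$ of which are initial. Choose distinct initial vertices $u_1,\dots,u_n$ in the staircase at $p_+$ and $v_1,\dots,v_n$ in the staircase at $p_-$. Write $\lambda_i=\lambda(\,\cdot\,;u_i,v_i)$.

One component $K_1$ of $R(u_i,v_i)$ is a side of the finger, closed up. The other component $K_2$ contains the coil. We compute $\lambda_i$ as the signed number of crossings at which $K_1$ passes under $K_2$. The crossings between unaltered edges contribute $\pm n^2$. Any other such crossing lies on the altered horizontal edge of $K_1$ or on the altered vertical edge of $K_2$, and each of these edges has at most $N$ crossings. Thus
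\[
|\lambda_i|\ge n^2-2N\quad\text{for } R.
\]
In a diagram of size $N$ without crossings, only the altered edges contribute, so the same count gives $|\lambda_i|\le2N$.

By Lemma~\ref{lem:lambda}, for each $i$ at least $n^2-4N$ exchanges involve an edge ending at $u_i$ or $v_i$. An edge has only one initial endpoint, so each exchange is counted for at most two values of $i$. The total number of exchanges is therefore at least
\[
\frac n2\,(n^2-4N)=\frac12n^3-16n^2-6n.
\]
This completes the proof. \qed

\begin{remark}\label{rem:unknot}
The staircases in this section can be removed at once by destabilizations, so the argument says nothing about Problem~\ref{prob:unknot}. In Theorem~\ref{thm:split} the marked edges lie on different components, and no destabilization can merge them.
\end{remark}

\end{document}
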